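\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\loc}{\mathrm{loc}}
\title{Optimal time regularity for the heat equation on arbitrary local Dirichlet spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that on every regular local Dirichlet space, every local weak solution of the heat equation is absolutely continuous in time at almost every point, with a locally square integrable derivative. No hypothesis on cut-off functions or on the heat semigroup is needed, and symmetry can be replaced by the sector condition. One derivative is optimal. For symmetric forms, we show that higher regularity is governed by the small time behavior of exit times. For divergence form operators on $\R^d$ with coefficient in $L^p$ and inverse coefficient in $L^q$, bounded solutions have time derivatives of every order less than $p$. This order is sharp when $1/p+1/q\ge 2/(d-1)$, and it jumps to infinity below this threshold. We give an application to ancient solutions in degenerate random media.
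\end{abstract}

\section{Introduction}

Let $-P$ be the generator of a Dirichlet form $(\E,\F)$ on $L^2(X,m)$. Since the semigroup $H_t=e^{-tP}$ is analytic, the functions $H_tu_0$ are smooth in $t>0$. A local weak solution of $(\partial_t+P)u=0$ on a cylinder $I\times U$ is a much rougher object. Its values on the side of the cylinder may oscillate arbitrarily fast, and the definition provides $\partial_tu$ only as a linear functional on test functions. The question of hypoellipticity in time is how much of this oscillation survives inside.

Hou and Saloff-Coste \cite{HS} proved that all time derivatives of a local weak solution are again local weak solutions, for symmetric local forms satisfying two hypotheses. The first asks for cut-off functions whose energy measures obey a form bound. The second is an $L^2$ off-diagonal bound for $H_t$. Here we determine what is true when nothing is assumed.

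\begin{theorem}\label{t:intro}
Let $(\E,\F)$ be a regular local Dirichlet form, not necessarily symmetric, and let $u$ be a local weak solution of the heat equation on $I\times U$. Then $u(\cdot,x)\in W^{1,2}_\loc(I)$ for almost every $x\in U$. If $u$ is locally bounded, then $u(\cdot,x)\in W^{1,\rho}_\loc(I)$ for all $\rho<\infty$ and almost every $x\in U$.
\end{theorem}

The theorem comes with a weak type $L^1$ estimate whose constant, for symmetric forms, does not depend on the space. The order one is best possible. Already in dimension four there is a bounded solution which, at almost every point, is not $C^s$ in time for any $s>1$.

For symmetric forms we also identify what produces further derivatives. The H\"older exponent in time of bounded solutions at a typical point $x$ is exactly the order at which the exit time distribution from $x$ vanishes at $0$. This order is at least $p$ if there are cut-off functions with energy density in $L^p$.

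Consider the classical case
\begin{equation}\label{e:classical}
\E(f,g)=\int_{\R^d}A\nabla f\cdot\nabla g\,dx,\qquad b(x)|\xi|^2\le A(x)\xi\cdot\xi\le a(x)|\xi|^2,
\end{equation}
where $A$ is symmetric and measurable, $a,1/b\in L^1_\loc$, and $\F$ is the closure of $C_c^\infty(\R^d)$. For these forms we find the following dichotomy.

\begin{theorem}\label{t:pq}
Let $d\ge2$, $1\le p<\infty$ and $1\le q\le\infty$. Consider the forms \eqref{e:classical} with $a\in L^p_\loc$ and $1/b\in L^q_\loc$.
\begin{enumerate}
\item Every locally bounded local weak solution on $I\times U$ belongs to $L^1_\loc(U\to C^s_\loc(I))$ for all $s<p$.
\item If $\frac1p+\frac1q<\frac2{d-1}$, all time derivatives of every local weak solution are local weak solutions.
\item If $\frac1p+\frac1q\ge\frac2{d-1}$, there is a scalar coefficient in this class for which the conclusion of (1) fails for every $s>p$, and for which some local weak solution has $\partial_tu\notin L^2_\loc$.
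\end{enumerate}
\end{theorem}

The threshold is the one found by Bella and Sch\"affner \cite{BS} for local boundedness in the elliptic problem. Part (2) combines their use of Sobolev inequalities on spheres with cut-off inequalities of the type considered in \cite{HS}. Part (3) shows that the conclusion of \cite{HS} can fail without its hypotheses. It also shows that Theorem \ref{t:intro} cannot follow from an $L^2$ estimate for $\partial_tu$.

As an application we treat ancient solutions. Those of polynomial growth are polynomials in time on manifolds of nonnegative Ricci curvature \cite{LZ}, on manifolds of polynomial volume growth \cite{CM}, and on Dirichlet spaces with suitable cut-off functions \cite{HS}. We prove this in stationary random media with a finite $p$-th moment, for spatial growth of degree less than $2p$. No moment of the inverse coefficient is required.

As in \cite{HS}, and before it in \cite{KS}, we study local solutions through a semigroup. We use the killed semigroup, and its positivity takes the place of cut-off functions. The proof of Theorem \ref{t:intro} rests on a nonlinear decomposition. It is inspired by the obstacle problem with which Ouyang, Spector and Stockdale \cite{OSS} proved a dimension-free weak type bound for the Riesz transform. Related earlier ideas are the absorption estimates of Brezis and Strauss \cite{BrS} and the differentiation of additive processes by Akcoglu and Krengel \cite{AK}. Our examples use thin, highly conducting fibers. Such fibers are known to imitate jumps \cite{CS}, and jumps are known to limit time regularity \cite{FR}.

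The paper is organized as follows. Sections 2 and 3 describe the setting and introduce the exit order. Section 4 states the main results and outlines the argument, and Section 5 contains the proofs. Section 6 treats ancient solutions. Section 7 gives the examples and proves Theorem \ref{t:pq}. Section 8 proves two auxiliary estimates.

\section{Dirichlet spaces and local weak solutions}

\subsection{Dirichlet spaces}

Let $X$ be a locally compact separable metric space and $m$ a Radon measure with full support. Let $(\E,\F)$ be a regular Dirichlet form on $L^2(X,m)$ in the sense of \cite{MR}. Thus the sector condition holds, and $H_t$ and its adjoint are sub-Markovian. Put $\E_\alpha=\E+\alpha\langle\cdot,\cdot\rangle$ and $\E_\alpha(f)=\E_\alpha(f,f)$, and give $\F$ the norm $\E_1^{1/2}$. We assume that $\E$ is local: $\E(f,g)=0$ when $f$ and $g$ have disjoint supports, one of which is compact.

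If $\E$ is symmetric, then $\E(f,g)=\int d\Gamma(f,g)+\int fg\,dk$. Here $k\ge0$ is the killing measure, and the energy measure $\Gamma$ obeys the Leibniz and chain rules \cite{FOT}.

\subsection{Notion of local weak solutions}

We use the definition of \cite{HS}.

\begin{definition}
Let $I$ be an open interval, $U\subset X$ an open set and $f\in L^2_\loc(I\times U)$. A function $u$ is a \emph{local weak solution} of $(\partial_t+P)u=f$ on $I\times U$ if, for all $J\Subset I$ and $V\Subset U$, it agrees a.e.\ on $J\times V$ with some $u^\sharp\in L^2(I\to\F)$, and
\[
-\int\langle u,\partial_t\psi\rangle\,dt+\int\E(u^\sharp,\psi)\,dt=\int\langle f,\psi\rangle\,dt
\]
for all $\psi\in C_c^\infty(I\to\F)$ with compact support in $J\times V$.
\end{definition}

Unless $f$ is mentioned, $f=0$. Statements about $u(\cdot,x)$ are understood up to modification on a null set of times. For noninteger $s$, $C^s$ denotes the H\"older class.

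\subsection{The killed semigroup and harmonic extension}\label{s:killed}

Fix an open set $V\Subset X$ and $\alpha>0$. Choose $\chi\in\F$ with $0\le\chi\le1$ and $\chi=1$ on $V$. Let $\F_V$ be the closure of the set of elements of $\F$ with compact support in $V$. Then
\begin{equation}\label{e:ideal}
g\in\F,\quad w\in\F_V,\quad 0\le g\le w^+\quad\Longrightarrow\quad g\in\F_V.
\end{equation}
Indeed, let $w_n\to w$ in $\F$, with compact supports in $V$. The functions $g\wedge w_n^+$ are bounded in $\F_V$ and tend to $g$ in $L^2$.

Let $L$ be the operator of $(\E_\alpha,\F_V)$ on $L^2(V)$, and put
\[
S_r=e^{-rL},\qquad G_\lambda=(\lambda+L)^{-1},\qquad G=G_0.
\]
These operators act on the restriction of a function to $V$, and the result is extended by zero. The semigroup $S_r$ is positive and analytic. Its norm on each $L^\rho(V)$ is at most $e^{-\alpha r}$.

For $f\in\F$, let $\Pi_\alpha f$ be the unique $h\in f+\F_V$ such that $\E_\alpha(h,\psi)=0$ for all $\psi\in\F_V$. Define the bounded operators
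\[
K_r=LS_r\Pi_\alpha:\F\to L^2(V),\qquad r>0.
\]

\begin{lemma}\label{l:pos}
Let $f\in\F$, $h=\Pi_\alpha f$ and $\lambda,t>0$. The following hold on $V$.
\begin{enumerate}
\item $\Pi_{\alpha+\lambda}f=h-\lambda G_\lambda h=\int_0^\infty\lambda e^{-\lambda r}(h-S_rh)\,dr$.
\item If $f\ge0$ on $V$, then $h\ge0$, $K_tf\ge0$ and $0\le h-S_th\le e\,\Pi_{\alpha+1/t}f$.
\item $\Pi_\alpha\chi\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $h-\lambda G_\lambda h$ lies in $f+\F_V$ and satisfies the equation defining $\Pi_{\alpha+\lambda}f$. This gives (1).

If $f=0$ on $V$, then $\Pi_\alpha f=f$ by locality. In (2) we may therefore replace $f$ by $f^+$. Then $h^-\le(f-h)^+$, so $h^-\in\F_V$ by \eqref{e:ideal}. Since $\E_\alpha(h^+,h^-)\le0$, we get $0=\E_\alpha(h,h^-)\le-\E_\alpha(h^-)$, and so $h\ge0$.

The same argument applies to $\Pi_{\alpha+\lambda}f$. By (1), $\lambda G_\lambda h\le h$ for all $\lambda$. Hence $S_rh\le h$, so $S_rh$ decreases in $r$ and $K_rf\ge0$. For the last inequality in (2), take $\lambda=1/t$ in (1) and keep only the integral over $r\ge t$.

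For (3), let $h=\Pi_\alpha\chi$ and $g=(h-1)^+\le(h-\chi)^+$. Then $g\in\F_V$, and $0=\E_\alpha(h\wedge1,g)+\E_\alpha(g)\ge\E_\alpha(g)$.
\end{proof}

For functions of time and space, set
\[
T_rw(t)=S_r\,w(t-r).
\]

\begin{lemma}\label{l:rep}
Let $w\in L^2(I\to\F)$ satisfy
\begin{equation}\label{e:hom}
\tfrac{d}{dt}\langle w,\psi\rangle+\E_\alpha(w,\psi)=0\qquad(\psi\in\F_V)
\end{equation}
in the sense of distributions on $I$. If $0<r<r'$, then for a.e.\ $t$ with $[t-r',t]\subset I$,
\[
T_rw(t)-T_{r'}w(t)=\int_r^{r'}K_\sigma w(t-\sigma)\,d\sigma.
\]
\end{lemma}

\begin{proof}
By mollifying in time, we may assume that $w$ is smooth with values in $\F$. Then \eqref{e:hom} says that $w-\Pi_\alpha w$ lies in the domain of $L$ and that $L(w-\Pi_\alpha w)=-\partial_tw$ on $V$. Therefore
\[
\tfrac{d}{d\sigma}S_\sigma w(t-\sigma)=-LS_\sigma w(t-\sigma)+S_\sigma L(w-\Pi_\alpha w)(t-\sigma)=-K_\sigma w(t-\sigma).\qedhere
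\]
\end{proof}

\section{Exit times and cut-off functions}

In this section $\E$ is symmetric. For $V\Subset X$ and $\lambda>0$, put
\[
\omega_\lambda=\omega_\lambda^V=\Pi_\lambda\chi\quad\text{on }V.
\]
In probabilistic terms, $\omega_\lambda(x)=\mathbf E_xe^{-\lambda\tau}$, where $\tau$ is the time at which the diffusion reaches $\partial V$. By Lemma \ref{l:pos}, $\omega_\lambda$ does not depend on $\chi$, takes values in $[0,1]$, and decreases in $\lambda$. The same lemma gives $\omega^{V'}_\lambda\le\omega_\lambda^V$ on $V$ when $V\subset V'$.

\begin{definition}
The \emph{exit order} of $V$ is the a.e.\ defined function
\[
\kappa_V(x)=\liminf_{j\to\infty}\frac{-\log_2\omega^V_{2^j}(x)}{j}\in[0,\infty].
\]
\end{definition}

The following estimate is proved in Section 8.

\begin{proposition}\label{p:exit}
Let $p\ge1$ and $0<\varepsilon\le1$. Let $\eta\in\F$ have compact support in $V$, with $0\le\eta\le1$ and $d\Gamma(\eta,\eta)=\gamma\,dm$. Then
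\[
\int\eta^{2p}\omega_\lambda^{1+\varepsilon}\,dm\le\Big(\frac{p^2}{\varepsilon\lambda}\Big)^p\int\gamma^p\,dm.
\]
For $p=1$ no density is needed, and the last integral is replaced by $\E(\eta,\eta)$.
\end{proposition}

Multiply this inequality by $\lambda^{\sigma(1+\varepsilon)}$, where $\sigma(1+\varepsilon)<p$, and sum over $\lambda=2^j$. If $\gamma\in L^p$, it follows that $\kappa_V\ge p$ a.e.\ on $\{\eta>0\}$. By regularity, $\kappa_V\ge1$ a.e.\ on $V$ in all cases.

We say that \emph{$L^p$ cut-off functions exist} if, for every compact $K$ and every open $V$ with $K\subset V\Subset X$, there is such an $\eta$ with $\eta=1$ on $K$ and $\gamma\in L^p$.

\section{Statement of the main results and overview of proof}

\subsection{Statement of the main results}

For $V\Subset X$, take $\alpha=1$ and put $\varphi=\varphi_V=G^*1$. Then $\varphi\le1$. Also $\varphi>0$ a.e.\ on $V$, because $\lambda\varphi\ge\lambda G_\lambda^*1\to1$ in $L^2(V)$. Our first theorem contains Theorem \ref{t:intro}.

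\begin{theorem}\label{t:main}
Let $(\E,\F)$ be a regular local Dirichlet form, and let $u$ be a local weak solution of $(\partial_t+P)u=f$ on $I\times U$.
\begin{enumerate}
\item For a.e.\ $x\in U$, $u(\cdot,x)\in W^{1,2}_\loc(I)$. Moreover, let $J\Subset J'\Subset I$ and $V\Subset U$, let $u^\sharp=u$ on $J'\times V$, and put $D(x)=\|\partial_tu(\cdot,x)\|_{L^2(J)}$. Then
\[
\sup_{\Lambda>0}\ \Lambda\int_{V\cap\{D>\Lambda\varphi\}}\varphi^2\,dm\le C\,m(V)^{1/2}\big(\|u^\sharp\|_{L^2(J'\to\F)}+\|f\|_{L^2(J'\times V)}\big),
\]
where $C$ depends only on $J$, $J'$ and the sector constant.
\item If $u$ and $f$ are locally bounded, then $u(\cdot,x)\in W^{1,\rho}_\loc(I)$ for all $\rho<\infty$ and a.e.\ $x\in U$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{t:order}
Suppose that $\E$ is symmetric. Let $V\Subset X$, and let $u\in L^2_\loc(I\to\F)$ be a local weak solution on $I\times V$. For a.e.\ $x\in V$:
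\begin{enumerate}
\item $u(\cdot,x)\in W^{s,2}_\loc(I)$ for all $s<(1+\kappa_V(x))/2$;
\item if $u$ is bounded on $I\times V$, then $u(\cdot,x)\in C^s_\loc(I)$ for all $s<\kappa_V(x)$.
\end{enumerate}
The exponent in (2) is exact on every space. There is such a bounded solution on $(-1,1)\times V$ for which, at a.e.\ $x\in V$, $u(\cdot,x)\notin C^s_\loc$ for all $s>\kappa_V(x)$.
\end{theorem}

\begin{corollary}\label{c:p}
Suppose that $\E$ is symmetric and that $L^p$ cut-off functions exist. Let $u$ be a local weak solution on $I\times U$. Then $u(\cdot,x)\in W^{s,2}_\loc(I)$ for all $s<(1+p)/2$ and a.e.\ $x\in U$. If $u$ is locally bounded, then $u\in L^1_\loc(U\to C^s_\loc(I))$ for all $s<p$.

In particular, if $L^p$ cut-off functions exist for every $p<\infty$, then every local weak solution is $C^\infty$ in time at almost every point.
\end{corollary}

Proposition \ref{p:sharp} shows that neither $p$ nor $(1+p)/2$ can be increased, for any $p\ge1$.

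\subsection{Overview of the proof}

After a cut-off in time, we obtain a solution $w$ on $\R\times V$. We regard it as a function of $x$ with values in $L^2(\R)$. Since $K_r$ is positive, the increments $w-T_rw$ are dominated by the scalar increments $h-S_rh$ of a single harmonic function $h$. Interpolating this bound with the smoothness of $S_r$ gives Theorem \ref{t:order}.

Interpolation does not reach the endpoint in Theorem \ref{t:main}. For that we add to the equation an absorption term $g$ of size at most $\Lambda\varphi$. It acts on the whole time history at each point. Outside a set of weighted measure $O(1/\Lambda)$, it makes the solution negligible at all times simultaneously. There $w$ is close to the solution with source $g$ and zero boundary values, and the time derivative of that solution is controlled by maximal regularity.

\section{Proof of the main results}

In this section $\alpha=1$ and $\Pi=\Pi_1$. For a function $v$ on $\R\times V$, we write
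\[
|v|_\rho(x)=\|v(\cdot,x)\|_{L^\rho(\R)},\qquad R_\lambda v=\int_0^\infty e^{-\lambda r}T_rv\,dr\quad(\lambda\ge0).
\]
Let $2\le\rho<\infty$. The operator $R_\lambda$ has norm at most $1/(1+\lambda)$ on $L^\rho(\R\times V)$. The norm of $L^\rho(\R)$ is translation invariant and is a supremum of countably many linear functionals. Since $S_r$ is positive, it follows that
\begin{equation}\label{e:dom}
|T_rv|_\rho\le S_r|v|_\rho,\qquad |R_\lambda v|_\rho\le G_\lambda|v|_\rho.
\end{equation}
The function $y=R_0g$ solves $(\partial_t+L)y=g$. We use the maximal regularity estimate
\begin{equation}\label{e:mr}
\|\partial_tR_0g\|_{L^\rho(\R\times V)}\le C_\rho\|g\|_{L^\rho(\R\times V)}.
\end{equation}
For $\rho=2$ this follows from Plancherel's theorem and the sector condition, and $C_2=1$ in the symmetric case. For $\rho>2$ it follows from Lamberton's theorem \cite{La}: a bounded analytic semigroup on $L^2$ that is contractive on $L^1$ and $L^\infty$ has maximal regularity in $L^\rho$ for $1<\rho<\infty$. The exponential decay of $S_r$ allows the whole line as time interval.

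\subsection{Reduction to a scalar majorant}\label{s:red}

Let $u,f,J,J',V$ be as in Theorem \ref{t:main}. Choose $\vartheta\in C_c^\infty(J')$ equal to $1$ on $J$, and put
\[
\tilde u=\vartheta e^{-t}u^\sharp,\qquad y_0=R_0\big(e^{-t}(\vartheta f+\vartheta'u)\big),\qquad w=\tilde u-y_0.
\]
By \eqref{e:mr}, $y_0$ is square integrable with values in the domain of $L$, hence in $\F_V$. So $w\in L^2(\R\to\F)$ satisfies \eqref{e:hom} on $\R$. Moreover $K_rw=K_r\tilde u$, and
\begin{equation}\label{e:split}
u=e^t(w+y_0)\quad\text{on }J\times V.
\end{equation}
If $f=0$, then $y_0(t)=S_{t-t_0}y_0(t_0)$ for $t_0<t$ in $J$. In that case $y_0\in C^\infty(J\to\F_V)$.

\begin{lemma}\label{l:maj}
Let $\rho=2$, $\bar u=|\tilde u|_2$ and $h=\Pi\bar u$. Then $\|\bar u\|_\F\le\|\tilde u\|_{L^2(\R\to\F)}$, and
\begin{equation}\label{e:maj}
|T_rw-T_{r'}w|_\rho\le S_rh-S_{r'}h\quad\text{on }V,\qquad 0\le r<r'\le\infty.
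\end{equation}
If $u$ is bounded on $J'\times V$, then \eqref{e:maj} holds for all $2\le\rho\le\infty$, with $h$ a constant multiple of $\Pi\chi$.
\end{lemma}

\begin{proof}
Let $f_i\in\F$ be the coefficients of $\tilde u$ in an orthonormal basis of $L^2(\R)$, so that $\bar u=(\sum f_i^2)^{1/2}$. The symmetric part of $\E_1$ is a Dirichlet form. Its contraction property, applied to the Euclidean norm of $(f_1,\dots,f_n)$ with $n\to\infty$, gives $\bar u\in\F$ and $\E_1(\bar u)\le\sum\E_1(f_i)$.

Let $(c_i)$ be a finite rational sequence with $\sum c_i^2\le1$. Then $\sum c_if_i\le\bar u$, so $\sum c_iK_\sigma f_i\le K_\sigma\bar u$ by Lemma \ref{l:pos}. Taking the supremum over $(c_i)$ gives $|K_\sigma\tilde u|_2\le K_\sigma\bar u$.

In the bounded case, $|\tilde u(t)|\le C1_{J'}(t)\chi$ on $V$. Hence $|K_\sigma\tilde u|_\rho\le C'K_\sigma\chi$.

In both cases the majorant is $-\frac d{d\sigma}S_\sigma h$. Lemma \ref{l:rep} and Minkowski's inequality give \eqref{e:maj} for $0<r<r'<\infty$. The endpoint cases follow from Fatou's lemma.
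\end{proof}

\subsection{A decomposition by absorption}

\begin{proposition}\label{p:key}
Let $2\le\rho<\infty$, and suppose that $w\in L^\rho(\R\times V)$ and $h\in L^\rho(V)$ satisfy \eqref{e:maj}. For all $\Lambda,\lambda>0$ there is $g\in L^\rho(\R\times V)$ such that
\begin{gather}
|g|_\rho\le\Lambda\varphi,\qquad\int_V\varphi\,|g|_\rho\,dm\le\int_Vh\,dm,\label{e:key1}\\
|w-R_0g|_\rho\le\Lambda/\lambda\quad\text{on }\{|g|_\rho<\Lambda\varphi\}.\label{e:key2}
\end{gather}
\end{proposition}

\begin{proof}
Put $\epsilon(x)=\Lambda\varphi(x)/\lambda$ and define
\[
\Theta v(t,x)=\big(1-\epsilon(x)/|v|_\rho(x)\big)^+\,v(t,x).
\]
We first check that $|\Theta v-\Theta v'|_\rho\le|v-v'|_\rho$. Fix $x$, and write $v=a\nu$ and $v'=a'\nu'$, with unit vectors $\nu,\nu'\in L^\rho(\R)$ and $a\ge a'\ge0$. The function
\[
s\mapsto\|(a-s)\nu-(a'-s)\nu'\|
\]
is convex, is at least $a-a'$, and equals $a-a'$ at $s=a'$. So it is nonincreasing on $[0,a']$, which settles the case $\epsilon\le a'$. If $\epsilon>a'$, then $\|\Theta v-\Theta v'\|=(a-\epsilon)^+\le a-a'$.

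Since $\|\lambda R_\lambda\|<1$, the contraction principle gives $v\in L^\rho(\R\times V)$ with
\begin{equation}\label{e:fix}
v=(w-\lambda R_\lambda w)+\lambda R_\lambda\Theta v.
\end{equation}
Set $g=\lambda(v-\Theta v)$. Then
\[
|g|_\rho=\min(\lambda|v|_\rho,\Lambda\varphi),\qquad\lambda|\Theta v|_\rho=\lambda|v|_\rho-|g|_\rho.
\]
Equation \eqref{e:fix} reads $(1-\lambda R_\lambda)(w-v)=R_\lambda g$. By the resolvent identity, $w-v=R_0g$. This proves \eqref{e:key2} and the first part of \eqref{e:key1}.

Integrating \eqref{e:maj} with $r=0$ gives $|w-\lambda R_\lambda w|_\rho\le h-\lambda G_\lambda h$. Take norms in \eqref{e:fix} and use \eqref{e:dom} to get
\[
|v|_\rho\le h-\lambda G_\lambda h+\lambda G_\lambda|v|_\rho-G_\lambda|g|_\rho.
\]
In other words,
\[
G_\lambda|g|_\rho\le(1-\lambda G_\lambda)(h-|v|_\rho).
\]
Now apply the positive operator $1+\lambda G=(1-\lambda G_\lambda)^{-1}$. Since $(1+\lambda G)G_\lambda=G$, we obtain $G|g|_\rho\le h-|v|_\rho\le h$. Integration over $V$ gives the second part of \eqref{e:key1}.
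\end{proof}

\subsection{Proof of Theorem \ref{t:main}}

Let $d\mu=\varphi^2dm$ on $V$. Take $\rho=2$ and $h$ as in Lemma \ref{l:maj}, and fix $\Lambda>0$. Let $g_n$ be given by Proposition \ref{p:key} with $\lambda=n\ge1$. Put $y_n=R_0g_n$ and
\[
E_n=\{|g_n|_2=\Lambda\varphi\}\cup\{|\partial_ty_n|_2>\Lambda\varphi\}.
\]
By \eqref{e:key1}, $\int|g_n|_2^2\,dm\le\Lambda\int_V h\,dm$. Chebyshev's inequality and \eqref{e:mr} therefore give
\[
\mu(E_n)\le\frac1\Lambda\int\varphi|g_n|_2\,dm+\frac{C_2^2}{\Lambda^2}\int|g_n|_2^2\,dm\le\frac{1+C_2^2}{\Lambda}\int_Vh\,dm.
\]
By Fatou's lemma, $\mu(\liminf E_n)$ obeys the same bound.

Suppose that $x\notin E_n$ for infinitely many $n$. Along these $n$, \eqref{e:key2} shows that $y_n(\cdot,x)\to w(\cdot,x)$ in $L^2(\R)$, and the derivatives have norm at most $\Lambda\varphi(x)$. Hence $w(\cdot,x)\in W^{1,2}(\R)$ and $|\partial_tw|_2(x)\le\Lambda\varphi(x)$. Setting $|\partial_tw|_2(x)=\infty$ when $w(\cdot,x)\notin W^{1,2}(\R)$, we have proved that
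\[
\Lambda\,\mu\big(|\partial_tw|_2>\Lambda\varphi\big)\le(1+C_2^2)\int_Vh\,dm\le C\,m(V)^{1/2}\|\tilde u\|_{L^2(\R\to\F)}.
\]
Let $\Lambda\to\infty$. Since $\varphi>0$, we get $w(\cdot,x)\in W^{1,2}(\R)$ for a.e.\ $x\in V$.

By \eqref{e:split}, $\partial_tu=e^t\partial_tw+z$ on $J\times V$, where $z=1_J(u+e^t\partial_ty_0)$. For this term,
\[
\Lambda\,\mu(|z|_2>\Lambda\varphi)\le\int_V\varphi|z|_2\,dm\le m(V)^{1/2}\|z\|_{L^2(J\times V)},
\]
and \eqref{e:mr} bounds the last norm as required. Exhausting $I\times U$ by countably many cylinders proves (1).

For (2), fix $2<\rho<\infty$. Now $h$ is bounded, and \eqref{e:maj} gives $|w|_\rho\le h$. So Proposition \ref{p:key} applies. Repeat the argument with
\[
E_n=\{|g_n|_\rho=\Lambda\varphi\}\cup\{|\partial_ty_n|_\rho>\Lambda^2\}.
\]
By \eqref{e:key1} and \eqref{e:mr}, $\mu(E_n)\le C(\Lambda^{-1}+\Lambda^{-\rho})$. Hence $w(\cdot,x)\in W^{1,\rho}(\R)$ a.e. The same is true of $y_0$, by \eqref{e:mr}. \qed

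\begin{remark}
In the proof of (1), the positivity of $K_r$ is applied only to functions that are nonnegative on all of $X$. This does not require locality. So (1) also holds for forms with jumps, for solutions that belong to $L^2(I\to\F)$.
\end{remark}

\subsection{Proof of Theorem \ref{t:order}}

Fix $\zeta\in C_c^\infty(1/2,1)$ with $\zeta\ge0$ and $\int\zeta=1$. Put
\[
M_r=\int\zeta(\sigma)\,T_{r\sigma}\,d\sigma.
\]
This is convolution in time with the kernel $r^{-1}\zeta(\sigma/r)S_\sigma$. By the spectral theorem, $\|\partial_\sigma^kS_\sigma\|\le C_k\sigma^{-k}$. Hence
\begin{equation}\label{e:smooth}
\|\partial_t^NM_rw(t)\|_{L^2(V)}\le C_Nr^{-N-1}\int_{r/2}^r\|w(t-\sigma)\|_{L^2(V)}\,d\sigma,
\end{equation}
where $C_N$ does not depend on the form, on $V$ or on $\alpha$.

The reduction of Section \ref{s:red} applies with $u^\sharp=u$. Since $y_0$ is smooth on $J$, it suffices to treat $w$. In $L^2(\R\times V)$ we have
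\[
w=M_1w+\sum_{j\ge0}w_j,\qquad w_j=M_{2^{-j-1}}w-M_{2^{-j}}w.
\]
By \eqref{e:smooth}, $M_1w$ is smooth in time, and
\begin{equation}\label{e:high}
\Big(\int_V\|w_j(\cdot,x)\|^2_{W^{N+1,2}(\R)}\,dm\Big)^{1/2}\le C\,2^{j(N+1)}.
\end{equation}
Thus for a.e.\ $x$, the norms of $w_j(\cdot,x)$ in $W^{N,2}$ and in $C^N$ are $O(2^{j(N+2)})$.

On the other hand, \eqref{e:maj} gives $|w_j|_\rho\le h-S_{2^{-j}}h$. If $u$ is bounded, Lemma \ref{l:pos}(2) yields
\begin{equation}\label{e:low}
|w_j|_\infty\le C\,\omega_{2^j}.
\end{equation}
Let $s<\sigma<\kappa_V(x)$ and $N>s$. By interpolation,
\[
\|w_j(\cdot,x)\|_{C^s}\le C\,|w_j|_\infty^{1-s/N}\|w_j(\cdot,x)\|_{C^N}^{s/N}=O\big(2^{-j\sigma(1-s/N)+js(1+2/N)}\big).
\]
This is summable when $N$ is large, which proves (2).

In general, Lemma \ref{l:pos}(2) gives $|w_j|_2\le e\,\Pi_{1+2^j}\bar u$. By Lemma \ref{l:cs},
\[
|w_j|_2^2\le e^2\,\omega_{2^j}\,q_j,\qquad\int\varphi q_j\,dm\le C2^{-j}.
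\]
So $q_j(x)=O(j^22^{-j})$ a.e. It follows that $|w_j|_2(x)=O(2^{-j\sigma})$ for all $\sigma<(1+\kappa_V(x))/2$. Interpolation between $L^2$ and $W^{N,2}$ proves (1).

For the last assertion, let $h=\Pi\chi$. Put $u(t)=e^t(h-S_th)$ for $t>0$, and $u(t)=0$ for $t\le0$. Then $u\in L^2((-1,1)\to\F)$ is bounded. It solves the equation in $V$ for $t>0$, and it tends to $0$ in $L^2(V)$ as $t\downarrow0$. So it is a local weak solution on $(-1,1)\times V$. If $u(\cdot,x)\in C^s_\loc$, then $u(t,x)=O(t^s)$. Lemma \ref{l:pos}(1) then gives $\omega_{2^j}(x)=O(2^{-js})$, that is, $s\le\kappa_V(x)$. \qed

\subsection{Proof of Corollary \ref{c:p}}

For every $V\Subset U$, Proposition \ref{p:exit} gives $\kappa_V\ge p$ a.e. So the first claim follows from Theorem \ref{t:order}(1).

Let $K\subset V$ be compact. The same proposition and H\"older's inequality give $\int_K\omega_\lambda\,dm=O(\lambda^{-\sigma})$ for all $\sigma<p$. If $u$ is locally bounded, then \eqref{e:high}, \eqref{e:low}, interpolation and H\"older's inequality give
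\[
\int_K\|w_j(\cdot,x)\|_{C^s}\,dm\le C\,2^{-j\sigma(1-s/N)+js(1+1/N)}.
\]
This is summable for $s<\sigma$ and $N$ large. \qed

\section{Ancient solutions}

\subsection{Statement of the result}

Let $A$ be a jointly measurable random field of matrices on $\R^d$ whose law is translation invariant. Assume that almost surely it satisfies \eqref{e:classical} with $1/b\in L^1_\loc$.

\begin{theorem}\label{t:anc}
Suppose that $\mathbb E|A(0)|^p<\infty$ for some $p\ge1$. Then almost surely the following holds. Every local weak solution $u$ on $(-\infty,0)\times\R^d$ that satisfies
\[
|u(t,x)|\le C(1+|t|)^l(1+|x|)^k
\]
for some $l\ge0$ and $0\le k<2p$ is a polynomial in $t$ of degree at most $l$.
\end{theorem}

Under a first moment alone, an ancient solution bounded by $C(1+|x|+|t|^{1/2})^k$ with $k<2$ is therefore independent of time. The Euclidean solution $|x|^2+2dt$ shows that this fails for $k=2$. If all moments are finite, the theorem covers every polynomial rate of growth. We do not know whether the restriction $k<2p$ is necessary for polynomial dependence on time.

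\subsection{Proof of Theorem \ref{t:anc}}

Let $R=2^j$ and $T=R^\delta$, with $0<\delta<1$. Apply Proposition \ref{p:exit} in $B_{R/2}$, with $\eta=1$ on $B_{R/4}$ and $|\nabla\eta|\le C/R$. This gives
\[
\mathbb E\int_{B_{R/4}}\big(\omega^{B_{R/2}}_{1/T}\big)^{1+\varepsilon}dx\le C\,(T/R^2)^pR^d.
\]
These functions depend measurably on $A$, being limits of Galerkin approximations.

Fix $r_0>0$ and let $R>8r_0$. For $|x|\le R/8$, we have $\omega_{1/T}^{B(x,R)}\le\omega_{1/T}^{B_{R/2}}$ on $B(x,r_0)$. Averaging over such $x$ and using stationarity, we get
\[
\mathbb E\int_{B_{r_0}}\big(\omega^{B_R}_{1/T}\big)^{1+\varepsilon}dx\le C\,R^{-(2-\delta)p}.
\]
By the Borel--Cantelli lemma and H\"older's inequality, almost surely
\begin{equation}\label{e:bc}
\int_{B_{r_0}}\omega^{B_R}_{1/T}\,dx=O\big(j^2R^{-(2-\delta)p/(1+\varepsilon)}\big)
\end{equation}
for all rational $\varepsilon,\delta,r_0$. Fix such a realization. Given $u$, choose rational $\varepsilon,\delta$ with
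\[
k+\delta l<(2-\delta)p/(1+\varepsilon).
\]

We use Section \ref{s:killed} with $V=B_R$ and $\alpha=1/T$. Put $w=e^{-\alpha t}u$ and $u_R=e^{\alpha t}M_Tw$, and fix $J\Subset(-\infty,0)$. On $(J-[0,T])\times B_R$ we have $|w|\le CT^lR^k$. Lemmas \ref{l:pos} and \ref{l:rep} give
\[
|u-u_R|\le C\,T^lR^k\,\omega_{1/T}^{B_R}\quad\text{on }J\times B_R.
\]
By \eqref{e:bc}, $u_R\to u$ in $L^1_\loc$. By \eqref{e:smooth},
\[
\|\partial_t^Nu_R\|_{L^2(J\times B_R)}\le C\,T^{l-N}R^{k+d/2}.
\]
This tends to $0$ if $\delta(N-l)>k+d/2$. Hence $\partial_t^Nu=0$, and $u$ is a polynomial in $t$. The growth bound limits its degree to $l$. \qed

\section{Examples}

The counterexamples below all have the form $u(t)=1_{\{t>0\}}H_tf$, where $f\in L^2$ vanishes on an open set $U$. Such a function is a local weak solution on $\R\times U$. Since it vanishes for $t<0$, regularity in time forces it to be small for small $t>0$.

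\subsection{Optimality at almost every point}

Let $\T=\R/\mathbb Z$. On $\T\times\T^n$, consider the equation
\[
\partial_tu=a(y)\,\partial_z^2u+\Delta_yu,
\]
with the form closed from the smooth functions. If $a\ge1$ and $a\in L^p$, then $L^p$ cut-off functions exist. Let $U=(0,1/2)\times\T^n$.

\begin{proposition}\label{p:sharp}
Let $p\ge1$ and $n>2p$. There are $a\in L^p(\T^n)$ with $a\ge1$, and local weak solutions $u_1,u_2$ on $\R\times U$ with $u_1$ bounded, such that for a.e.\ $x\in U$,
\begin{align*}
u_1(\cdot,x)&\notin C^s_\loc&&\text{for all }s>\frac{p(n-2)}{n-2p},\\
u_2(\cdot,x)&\notin W^{s,2}_\loc&&\text{for all }s>\frac12+\frac{pn}{2(n-2p)}.
\end{align*}
\end{proposition}

As $n\to\infty$, these exponents tend to $p$ and $(1+p)/2$. For $p=1$ the first one equals $1$ already when $n=3$.

\begin{proof}
Let $\ell_j=2^{-j^2}$ and $t_j=\ell_j^2$. Define $\epsilon_j$ and $\theta_j$ by
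\[
\theta_j=(\epsilon_j/\ell_j)^n=(2^{-j}\epsilon_j^2)^p.
\]
Then $\theta_j=t_j^{pn/(n-2p)+o(1)}$. We use only those large $j$ for which $\epsilon_j<\ell_j/4$. Let $D_j$ be the $\epsilon_j$-neighborhood of the lattice $\ell_j\mathbb Z^n$ in $\T^n$, so that $|D_j|\asymp\theta_j$. Put
\[
a=1+\sum_j\epsilon_j^{-2}1_{D_j}.
\]
The $j$-th term has $L^p$ norm $O(2^{-j})$, so $a\in L^p$.

Let $Y$ be the Brownian motion with generator $\Delta_y$, and let $\Sigma_t=\int_0^ta(Y_s)\,ds$. Expand in Fourier series in $z$. On each mode, apply the Feynman--Kac formula for a nonnegative integrable potential \cite{Si}. This gives
\begin{equation}\label{e:fk}
H_t(f_1\otimes f_2)(z,y)=\mathbf E_y\big[f_2(Y_t)\,(e^{\Sigma_t\partial_z^2}f_1)(z)\big].
\end{equation}
Take $f_1=1_{[1/2,1]}$, so that $e^{\sigma\partial_z^2}f_1\ge1/4$ for $\sigma\ge1$. From a point within $\epsilon_j/2$ of the lattice, $Y$ stays in $D_j$ for a time $\epsilon_j^2$ with probability at least $c>0$. Such a stay adds at least $1$ to $\Sigma$.

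Let $t\in[2t_j,3t_j]$. From any starting point, $Y$ comes within $\epsilon_j/2$ of the lattice before time $t_j$ with probability at least $c(\epsilon_j/\ell_j)^{n-2}$. Taking $f_2=1$, we obtain a bounded solution with
\[
u_1(t,x)\ge c\,\theta_j^{(n-2)/n}=t_j^{p(n-2)/(n-2p)+o(1)}.
\]
Also, $Y$ is within $\epsilon_j/2$ of the lattice at time $t-\epsilon_j^2$ with probability at least $c\theta_j$. Taking $f_2=\sum_j2^{-j}\theta_j^{-1/2}1_{D_j}\in L^2$, we obtain
\[
u_2(t,x)\ge c\,2^{-j}\theta_j^{1/2}=t_j^{pn/(2(n-2p))+o(1)}.
\]
A $C^s$ function that vanishes for $t<0$ is $O(t^s)$. Moreover $W^{s,2}\subset C^{s'}$ for $0<s'<s-1/2$. Both claims follow.
\end{proof}

\subsection{Nonuniformly elliptic operators: proof of Theorem \ref{t:pq}}

Part (1) follows from Corollary \ref{c:p}, using smooth cut-off functions. Put $n=d-1$.

\begin{proof}[Proof of (2)]
By hypothesis, $\theta=p^{-1}(2/n-1/q)^{-1}$ lies in $(0,1)$. Consider two concentric balls. There is a compact set $Z$ of intermediate radii, of positive measure, such that $\|a\|_{L^p}$ and $\|1/b\|_{L^q}$ are uniformly bounded on the corresponding spheres. On such a sphere, for smooth $v$, the H\"older and Gagliardo--Nirenberg inequalities give
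\begin{align*}
\int av^2\le C\|v\|^2_{L^{2p/(p-1)}}&\le C\|v\|_{W^{1,2q/(q+1)}}^{2\theta}\|v\|_{L^2}^{2-2\theta}\\
&\le C\Big(\int b|\nabla v|^2+v^2\Big)^\theta\Big(\int v^2\Big)^{1-\theta}.
\end{align*}
Let $\eta$ be the radial cut-off function with radial derivative $-1_Z/|Z|$. Integrating over $Z$ and using H\"older's inequality, we get
\begin{equation}\label{e:cut}
\int|v|^2A\nabla\eta\cdot\nabla\eta\,dx\le C\,\E_1(v)^\theta\|v\|_2^{2-2\theta},\qquad v\in\F.
\end{equation}
In particular, multiplication by $\eta$ is bounded on $\F$.

Let $w$ be as in Section \ref{s:red}, and let $v=\hat w(\xi)$ be its Fourier transform in time. For a.e.\ $\xi$, we have $\E_1(v,\psi)+i\xi\langle v,\psi\rangle=0$ for all $\psi\in\F_V$. Take $\psi=\eta^2v$, with $\eta$ as above and supported in $V$. Let $W$ denote the left side of \eqref{e:cut}. The real part of the equation gives $\E_1(\eta v)=W$. The imaginary part then gives $|\xi|\,\|\eta v\|_2^2\le2W$.

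Put $Q(f)=\E_1(f)+|\xi|\,\|f\|_2^2$. If $\eta'$ is another such cut-off function, equal to $1$ on the support of $\eta$, then \eqref{e:cut} gives
\[
Q(\eta v)\le C\E_1(v),\qquad Q(\eta v)\le C|\xi|^{\theta-1}Q(\eta'v).
\]
Iterating along nested balls, we obtain $\E_1(\eta v)\le C_k(1+|\xi|)^{-k}\E_1(v)$ for every $k$. By \eqref{e:split}, $\eta u\in C^\infty(J\to\F)$.

Cover a given compact subset of $V$ by finitely many balls on which such functions $\eta_i$ equal $1$. The function $\sum_i\eta_i\prod_{l<i}(1-\eta_l)\,u$ belongs to $C^\infty(J\to\F)$ and equals $u$ on these balls. So every $\partial_t^ku$ has the required local representatives. It satisfies the equation by integration by parts in time.
\end{proof}

\begin{proof}[Proof of (3)]
Write $x=(z,y)\in\R\times\R^n$. For large $j$, let $\epsilon_j=e^{-j^5}$. Choose disjoint balls $D_j$ of radius $2\epsilon_j$ in the unit ball of $\R^n$, and let $C_j$ be the concentric ball of radius $\epsilon_j$. Define the scalar coefficient $c(y)$ to be
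\[
a_j=j^{-2}\epsilon_j^{-n/p}\ \text{ on }C_j,\qquad b_j=\min(1,j^2\epsilon_j^{n/q})\ \text{ on }D_j\setminus C_j,
\]
and $1$ elsewhere. Then $c\in L^p_\loc$ and $1/c\in L^q_\loc$. Put $t_j=\delta^2j^{-4}a_j^{-1}$, with a small constant $\delta>0$. Since $n/p+n/q\ge2$, we have $t_jb_j\epsilon_j^{-2}\le\delta^2$.

Let $Y$ be the diffusion generated by $\operatorname{div}(c\nabla)$ and killed on leaving $D_j$. Let $Q_s$ be its semigroup. Let $\psi$ equal $1$ on $C_j$ and decrease linearly to $0$ at radius $(1+\delta)\epsilon_j$. For $s\le2t_j$,
\[
\|\psi-1_{C_j}\|_2^2\le C\delta|C_j|,\qquad\|\psi-Q_s\psi\|_2^2\le s\int c|\nabla\psi|^2\le C\delta|C_j|.
\]
Start $Y$ from the uniform distribution on $C_j$. If $\delta$ is small, these bounds give $\mathbf P(Y_s\in C_j)\ge9/10$ for all $s\le2t_j$.

Let $t\in[t_j,2t_j]$. By Markov's inequality, with probability at least $1/2$, $Y$ spends at least half of $[0,t]$ in $C_j$ and $Y_t\in C_j$. On this event, $\Sigma_t=\int_0^tc(Y_s)\,ds$ is comparable to $j^{-4}$.

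The semigroup $H_t$ dominates the semigroup killed outside $\R\times D_j$. The latter is given by \eqref{e:fk}, with this $Y$ and this $\Sigma_t$. For $f_1=1_{[2,3]}$ we conclude that
\begin{equation}\label{e:fiber}
\int_{[-1,1]\times C_j}H_t(f_1\otimes1_{C_j})\,dx\ge e^{-Cj^4}|C_j|.
\end{equation}
Here $e^{-Cj^4}=t_j^{o(1)}$ and $|C_j|=t_j^{p+o(1)}$.

Let $U=\{z<2\}$ and $K=[-1,1]\times\overline{B_1}$. With $f=f_1\otimes\sum_j1_{C_j}$, we get a bounded solution such that $\int_Ku(t)\,dx\ge t_j^{p+o(1)}$ for $t\in[t_j,2t_j]$. It does not belong to $L^1(K\to C^s(-1,1))$ for any $s>p$.

With $f=f_1\otimes\sum_j2^{-j}|C_j|^{-1/2}1_{C_j}$, \eqref{e:fiber} and the Cauchy--Schwarz inequality give $\|u(t)\|_{L^2(K)}\ge t_j^{o(1)}$ on the same intervals. If $\partial_tu$ were in $L^2_\loc$, this norm would be $O(t^{1/2})$.
\end{proof}

\section{The exit time estimate and another lemma}

In this section $\E$ is symmetric.

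\subsection{The exit time estimate}

\begin{proof}[Proof of Proposition \ref{p:exit}]
Let $v=\Pi_\lambda\chi$, so that $0\le v\le1$. For $\delta>0$, put $\Phi(s)=s(s+\delta)^{\varepsilon-1}$. On $[0,1]$ we have $s\Phi'\ge\varepsilon\Phi$ and $s\Phi\le1$.

The function $\eta^{2p}\Phi(v)$ belongs to $\F_V$, so $\E_\lambda(v,\eta^{2p}\Phi(v))=0$. The killing term is nonnegative. By the Leibniz and chain rules and the Cauchy--Schwarz inequality,
\begin{align*}
\lambda\int\eta^{2p}v\Phi(v)\,dm&\le-\int\eta^{2p}\Phi'(v)\,d\Gamma(v,v)-2p\int\eta^{2p-1}\Phi(v)\,d\Gamma(v,\eta)\\
&\le p^2\int\eta^{2p-2}\frac{\Phi(v)^2}{\Phi'(v)}\,d\Gamma(\eta,\eta)\\
&\le\frac{p^2}{\varepsilon}\int\eta^{2p-2}v\Phi(v)\,d\Gamma(\eta,\eta).
\end{align*}
For $p=1$, the last integral is at most $\E(\eta,\eta)$. For $p>1$, H\"older's inequality bounds it by
\[
\Big(\int\eta^{2p}v\Phi(v)\,dm\Big)^{1-1/p}\|\gamma\|_p.
\]
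Rearrange and let $\delta\to0$.
\end{proof}

\subsection{Harmonic extension of unbounded functions}

\begin{lemma}\label{l:cs}
For $f\in\F$ and $\lambda>0$, there is a function $q\ge0$ on $V$ such that
\[
(\Pi_{1+\lambda}f)^2\le\omega_{1+\lambda}\,q\quad\text{on }V,\qquad\int_V\varphi q\,dm\le\frac{3\,\E_1(f)}\lambda.
\]
\end{lemma}

\begin{proof}
By truncation and Fatou's lemma, we may assume that $f$ is bounded. Then $h=\Pi_1f$ is bounded, $\E_1(h)\le\E_1(f)$, and $\Pi_{1+\lambda}f=\Pi_{1+\lambda}h$. Put $q=\Pi_{1+\lambda}(h^2)$.

For every rational $c$, we have $h^2-2ch+c^2\chi\ge0$ on $V$. Applying the positive operator $\Pi_{1+\lambda}$ and taking the discriminant gives the first inequality.

Let $g=\Pi_1(h^2)\ge0$. By Lemma \ref{l:pos}(1), $q=LG_\lambda g$ on $V$. Therefore
\[
\int_V\varphi q\,dm=\int_VG_\lambda g\,dm\le\frac1\lambda\int_Vg\,dm.
\]
Since $g-h^2\in\F_V$ and $\E_1(g,\varphi)=0$,
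\[
\int_Vg\,dm=\int_Vh^2\,dm+\E_1(g-h^2,\varphi)=\int_Vh^2\,dm-\E_1(h^2,\varphi).
\]
By \eqref{e:ideal}, $\varphi h\in\F_V$, so $\E_1(h,\varphi h)=0$. Finally, the standard inequality
\[
2\E_1(h,\varphi h)-\E_1(h^2,\varphi)\le2\|\varphi\|_\infty\E_1(h)
\]
from \cite[Section 3.2]{FOT} gives $\int_Vg\,dm\le3\E_1(h)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} M. A. Akcoglu and U. Krengel. A differentiation theorem for additive processes. \emph{Math. Z.} 163 (1978), 199--210.

\bibitem{BS} P. Bella and M. Sch\"affner. Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations. \emph{Comm. Pure Appl. Math.} 74 (2021), 453--477.

\bibitem{BrS} H. Brezis and W. A. Strauss. Semi-linear second-order elliptic equations in $L^1$. \emph{J. Math. Soc. Japan} 25 (1973), 565--590.

\bibitem{CS} M. Camar-Eddine and P. Seppecher. Closure of the set of diffusion functionals with respect to the Mosco-convergence. \emph{Math. Models Methods Appl. Sci.} 12 (2002), 1153--1176.

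\bibitem{CM} T. H. Colding and W. P. Minicozzi II. Optimal bounds for ancient caloric functions. \emph{Duke Math. J.} 170 (2021), 4171--4182.

\bibitem{FR} X. Fern\'andez-Real and X. Ros-Oton. Regularity theory for general stable operators: parabolic equations. \emph{J. Funct. Anal.} 272 (2017), 4165--4221.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda. \emph{Dirichlet Forms and Symmetric Markov Processes}. Second edition, de Gruyter, 2011.

\bibitem{HS} Q. Hou and L. Saloff-Coste. Time regularity for local weak solutions of the heat equation on local Dirichlet spaces. arXiv:1912.12998.

\bibitem{KS} S. Kusuoka and D. Stroock. Applications of the Malliavin calculus, Part II. \emph{J. Fac. Sci. Univ. Tokyo Sect. IA Math.} 32 (1985), 1--76.

\bibitem{La} D. Lamberton. \'Equations d'\'evolution lin\'eaires associ\'ees \`a des semi-groupes de contractions dans les espaces $L^p$. \emph{J. Funct. Anal.} 72 (1987), 252--262.

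\bibitem{LZ} F. Lin and Q. S. Zhang. On ancient solutions of the heat equation. \emph{Comm. Pure Appl. Math.} 72 (2019), 2006--2028.

\bibitem{MR} Z.-M. Ma and M. R\"ockner. \emph{Introduction to the Theory of (Non-Symmetric) Dirichlet Forms}. Springer, 1992.

\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale. A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$. arXiv:2608.18068.

\bibitem{Si} B. Simon. \emph{Functional Integration and Quantum Physics}. Academic Press, 1979.

\end{thebibliography}
\end{document}
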